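\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\EE{{\mathbb E}}
\DeclareMathOperator{\emb}{emb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}

\begin{document}
\title{Density maximizers of almost all permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The packing density of a permutation $\sigma$ is the largest limit density with which $\sigma$ can occur as a pattern in long permutations.
Its value has been known only for special patterns, nearly all of them layered.
We determine it for almost all permutations.
The answer is an explicit algebraic number that depends only on the order $k$ of $\sigma$ and on the number of adjacent entries of $\sigma$ with consecutive values,
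and it is attained by a unique permuton, which is self-similar.
It follows that the smallest packing density of a permutation of order $k$ is $k!/(k^k-k)$ for all large $k$,
and that almost all simple permutations attain it.

We also show that, with probability tending to $e^{-6}$, the balanced iterated inflations of a random pattern are its exact maximizers of every order.
In contrast with the corresponding problem for graphs, this probability does not tend to one.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about the largest number of times that a pattern can occur in a permutation.
We identify a permutation $\sigma$ of $[k]=\{1,\ldots,k\}$ with the points $P_i=(i,\sigma(i))$ and call $k$ its \emph{order}.
An \emph{occurrence} of $\sigma$ in a permutation $\pi$ is a set of $k$ points of $\pi$ in the same relative position as the points of $\sigma$.
Let $g_\sigma(n)$ be the maximum number of occurrences of $\sigma$ in a permutation of order $n$;
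the permutations that attain it are \emph{$\sigma$-optimal}.
The ratio $g_\sigma(n)/\binom nk$ is non-increasing in $n$, and its limit $\delta(\sigma)$ is the \emph{packing density} of $\sigma$.

The problem of computing packing densities was raised by Wilf in 1992,
and Galvin, Kleitman and Stromquist soon found that $\delta(132)=2\sqrt3-3$; see~\cite{AlbAHHS02,SliS18} for the history.
Most later progress concerns \emph{layered} patterns, i.e., increasing sequences of decreasing blocks.
Such patterns have layered maximizers, and this has led to exact values for many of them~\cite{AlbAHHS02,Has02,Pri97}.
Even here the maximizers are hard to predict.
Kabela, Kr\'al', Noel and Pierron~\cite{KabKNP21} disproved a conjecture of Albert et al.~\cite{AlbAHHS02} by showing that
one inner layer of size one can force infinitely many layers in the limit.
They went on to ask whether limit maximizers of different shapes can coexist, and whether finite maximizers can differ in structure from the limit ones.

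Little is known beyond layered patterns and their symmetric images.
A few short patterns have been settled by flag algebras~\cite{SliS18},
but for $2413$ we only have the bounds $0.10472\le\delta(2413)\le 0.10479$ from~\cite{BalHLPUV15,PreS10,SliS18}.
A permutation is \emph{simple} if it maps no interval of size strictly between $1$ and $k$ onto an interval.
Simple permutations form a positive proportion of all permutations, yet to our knowledge the packing density was not known for any of them of order at least four.
The general lower bound is
\begin{equation}
\delta(\sigma)\ge\frac{k!}{k^k-k}.\label{eq:PG}
\end{equation}
It comes from replacing every point of $\sigma$ with a small copy of $\sigma$ and iterating, as Pippenger and Golumbic~\cite{PipG75} did for graphs.
Recursive and weighted constructions for permutations are developed in~\cite{AlbAHHS02,Pre08}.

Our main result solves the packing problem for almost every pattern.
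A \emph{bond} of $\sigma$ is a pair $\{i,i+1\}$ with $|\sigma(i+1)-\sigma(i)|=1$.
Permutons, the limit objects of permutations, are recalled in Section~\ref{sec:limits}.

\begin{theorem}
\label{thm:main}
The following holds for all but an $O(k^{-1/5})$ fraction of the permutations $\sigma$ of order $k$.
If $\sigma$ has $t$ bonds and $\alpha$ is the smallest positive root of $2tx^k-kx+1$, then
\[\delta(\sigma)=2^t\,(k-1)!\,\alpha^{k-1}\left(1-\alpha^{k-1}\right)^{2t-1}.\]
Moreover, there is exactly one $\sigma$-optimal permuton.
\end{theorem}

The optimal permuton arises from $\sigma$ by replacing each bond with a monotone segment, and each remaining point with a copy of the permuton itself scaled by $\alpha$.
This is a recursive construction of the familiar kind; what is new is that nothing does better.
Although the theorem concerns large $k$, its formula also returns the known values $\delta(132)=2\sqrt3-3$ and $\delta(2143)=3/8$.

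Blackburn, Homberger and Winkler~\cite{BlaHW19} proved that, for fixed $d$ and a uniformly random $\sigma$,
the number of pairs $\{i,j\}$ with $|i-j|+|\sigma(i)-\sigma(j)|\le d+1$ converges in distribution to a Poisson variable with mean $d^2+d$.
The classical case $d=1$ counts bonds, and it gives the following.

\begin{corollary}
\label{cor:min}
For every sufficiently large $k$, the minimum packing density of a permutation of order $k$ is $k!/(k^k-k)$.
It is attained by an $e^{-2}+o(1)$ fraction of all permutations of order $k$, and by a $1-o(1)$ fraction of the simple ones.
For a uniformly random $\sigma$, the quantity $\log_2\left(\delta(\sigma)k^k/k!\right)$ converges in distribution to a Poisson variable with mean~$2$.
\end{corollary}

Our second theorem concerns maximizers of finite order.
An \emph{inflation} of $\sigma$ is obtained by replacing its points with arbitrary permutations, the \emph{blocks}.
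It is \emph{balanced} if the orders $n_1,\ldots,n_k$ of the blocks differ by at most one.
Balanced inflations of order $n\ge k$ show that
\begin{equation}
g_\sigma(n)\ge n_1\cdots n_k+g_\sigma(n_1)+\cdots+g_\sigma(n_k).\label{eq:rec}
\end{equation}
Following~\cite{BevHT18}, the \emph{breadth} of $\sigma$ is the minimum of $|i-j|+|\sigma(i)-\sigma(j)|$ over $i\ne j$.

\begin{theorem}
\label{thm:finite}
The following holds for all but an $O(k^{-1/5})$ fraction of the permutations $\sigma$ of order $k$.
If the breadth of $\sigma$ is at least four, then \eqref{eq:rec} is an equality for every $n\ge k$,
and the $\sigma$-optimal permutations of order $n$ are precisely the balanced inflations of $\sigma$ with $\sigma$-optimal blocks.
Otherwise, \eqref{eq:rec} is strict for $n=k+1$ or for $n=k^2+2$.
\end{theorem}

Here every permutation of order less than $k$ is $\sigma$-optimal.
By the result of~\cite{BlaHW19} with $d=2$, the first alternative has probability $e^{-6}+o(1)$.
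So for an $e^{-2}-e^{-6}+o(1)$ fraction of all patterns, the iterated balanced inflations converge to the unique limit maximizer and still fail to be optimal at some finite order.

The closest earlier results are about graphs.
Fox, Huang and Lee~\cite{FoxHL} showed that iterated balanced blow-ups maximize the number of induced copies of almost every graph.
Yuster~\cite{Yus19} independently proved this for hosts of order at most $2^{\sqrt k}$.
The result was extended to random Cayley graphs by Fox, Sauermann and Wei~\cite{FoxSW21} and to Paley graphs by Kiem and Wei~\cite{KieW26}.
We take from these papers the plan of first finding an approximate structure and then making it exact, the final balancing step,
and the use of a \emph{signature}: a set of vertices whose images leave disjoint candidate sets for all other vertices.

The graph arguments need every two vertices to be distinguished by many others; the criterion in~\cite{FoxSW21} asks for more than $k^{4/5}$.
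Every permutation has two points that are distinguished by only $O(\sqrt k)$ others, and in a random permutation this number is usually $0$ or $1$.
This changes the answer, and it calls for two new arguments.
In Sections~\ref{sec:typical} and~\ref{sec:approx} we locate the occurrences of $\sigma$ by means of a coarse grid, which we improve in two rounds.
In Section~\ref{sec:exact} we deal with pairs of points distinguished by a single point.
Such pairs allow perturbations of the maximizer that cost nothing to first order, and we control them by transferring mass between its parts.
Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite}.

\section{Permutons and embeddings}
\label{sec:limits}

We set up a language that covers the finite and the limit problem at once.
Throughout, $\sigma$ is a permutation of a sufficiently large order $k$, and the elements of $[k]$ are called \emph{roles}.
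Implicit constants are absolute, $o(1)$ refers to $k\to\infty$, and $\|\cdot\|$ is the maximum norm.

A pair $(p,q)$ of points of the plane is \emph{ordered as} $(p',q')$ if $q-p$ and $q'-p'$ have the same sign in each coordinate.
An \emph{embedding} is a $k$-tuple $X$ of points such that $(X_i,X_j)$ is ordered as $(P_i,P_j)$ for all $i,j$.
Given a finite Borel measure $\mu$ on the plane with total mass $|\mu|$, we measure sets of tuples by the appropriate power of $\mu$,
and we write $\emb(\mu)$ for the measure of the set of embeddings.
When the points of some roles are prescribed, the measure of their \emph{completions} is taken over the remaining roles.

A \emph{permuton} is a probability measure $\Pi$ on $[0,1]^2$ with uniform marginals.
It is \emph{$\sigma$-optimal} if $k!\emb(\Pi)=\delta(\sigma)$.
Optimal permutons exist because every sequence of permutations of growing order has a subsequence whose pattern densities converge to those of a permuton~\cite{HopKMRS13}.
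Set $\kappa=\delta(\sigma)/k!$. Every finite measure $\mu$, possibly with atoms, satisfies
\begin{equation}
\emb(\mu)\le\kappa|\mu|^k.\label{eq:kappa}
\end{equation}
Indeed, sampling $n$ points from $\mu/|\mu|$ and breaking ties gives a permutation with at least $\binom nk k!\emb(\mu)/|\mu|^k$ occurrences of $\sigma$ in expectation.

Suppose that $\sigma$ has $t<k/2$ bonds and that they are pairwise disjoint.
A role in no bond is a \emph{single node}, and the smaller role of a bond is a \emph{double node}.
Let $a,b>0$ satisfy $(k-2t)a+tb=k$, where we set $b=2$ if $t=0$.
An \emph{$(a,b)$-blow-up} is a permuton that consists of one square for each node, with the squares having internally disjoint projections and being arranged as the nodes.
The square of a single node has side $a/k$ and carries a scaled $\sigma$-optimal permuton.
The square of a double node has side $b/k$, and its mass lies on the diagonal that has the direction of the bond.
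Applying \eqref{eq:kappa} to $k$ times this permuton, we get
\begin{equation}
\kappa k^k\ge G(a,b)+(k-2t)\kappa a^k,\qquad\mbox{where } G(a,b)=a^{k-2t}\left(b^2/2\right)^t.\label{eq:lower}
\end{equation}

A \emph{host} is a measure $\mu$ with $k\le|\mu|\le 2k$, together with a number $\lambda\in[1/2,1]$, such that
\begin{equation}
\mu(W)\le e^{\lambda(\mu(W)-1)}\quad\mbox{for every Borel set $W$,}\label{eq:host}
\end{equation}
and such that $\emb(\mu)\ge\beta$, where $\beta=e^{\lambda(|\mu|-k)}$. We need two examples.
\begin{itemize}
\item If $\Pi$ is a $\sigma$-optimal permuton, then $k\Pi$ is a host with $\lambda=\beta=1$, by \eqref{eq:PG}.
\item Let $\pi$ be a $\sigma$-optimal permutation of order $n\ge k$ and let $\ell=\lfloor n/k\rfloor$.
Give each point of $\pi$ mass $1/\ell$ and set $\lambda=\ell\log(1+1/\ell)$.
The convex function $\lambda(u-1)-\log u$ vanishes at $1$ and at $1+1/\ell$, which gives \eqref{eq:host}.
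Since $\beta=(1+1/\ell)^{n-k\ell}=n_1\cdots n_k/\ell^k$, this is a host by \eqref{eq:rec}.
\end{itemize}

\section{Typical permutations}
\label{sec:typical}

In this section, we list the four properties of $\sigma$ that the proofs use and show that a random permutation has them.
Set $w=\lceil k^{2/5}\rceil$ and $m=\lceil k/w\rceil$.
Distinct roles $i$ and $j$ are \emph{near} if $\|P_i-P_j\|\le 5w$.
The components of the graph of near pairs are \emph{clusters}, and a role is \emph{isolated} if it forms a cluster by itself.
A role $s\notin I$ \emph{splits} a set $I\subseteq[k]$ if $P_s$ lies between two of the points $P_i$, $i\in I$, in some coordinate.
A \emph{knight pair} is a pair $\{i,j\}$ with $|i-j|+|\sigma(i)-\sigma(j)|=3$.
It is split by exactly one role, its \emph{pivot}.
The first three properties are the following.
\begin{enumerate}[(T1)]
\item Every bond and every knight pair is a cluster, and there are at most $k^{1/5}$ of them in total.
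\item Every pivot is isolated, and every pair that is neither a bond nor a knight pair is split by at least two isolated roles.
\item Every set $I$ with $3\le|I|\le k-2$ is split by at least two roles.
\end{enumerate}

The fourth property says that no monotone distortion of $\sigma$ moves many of its points close to other points of $\sigma$.
The \emph{cell} of a role $i$ is $c(i)=(\lceil i/w\rceil,\lceil\sigma(i)/w\rceil)$.
A \emph{placement} $f$ is a pair of non-decreasing maps $f_1,f_2:[k]\to[m]$, and we write $f(i)=(f_1(i),f_2(\sigma(i)))$.
A \emph{cut} is a pair $(d,a)\in[2]\times[m-1]$.
Let $N_f(d,a)$ be the number of $x\in[k]$ with $f_d(x)\le a$.
The cut is \emph{$h$-bad} for $f$ if $|N_f(d,a)-aw|>hw$.
For $\tau\in\{0,1\}$, the \emph{$\tau$-type} of $f$ is the set of triples $(d,a,N_f(d,a))$ such that $(d,a)$ is $(\tau+1)$-bad.
Types do not depend on $\sigma$, and there are at most $k^{2r}$ $\tau$-types of size $r$.

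Let $\theta$ be a non-empty $\tau$-type, and take the smaller $d\in[2]$ that appears in at least half of its triples.
For each $(d,a,N)\in\theta$, \emph{mark} the number $a-\tau$ if $N<aw$, and the number $a+\tau+1$ if $N>aw$.
Let $D(\theta)$ be the set of roles $i$ such that the $d$-th coordinate of $c(i)$ is marked.
Let $J(\theta)$ be the set of roles $j$ such that $\|f(i)-c(j)\|\le\tau$ for some $i\in D(\theta)$ and some placement $f$ of $\tau$-type $\theta$.
\begin{enumerate}[(T1)]
\setcounter{enumi}{3}
\item For $\tau\in\{0,1\}$, every non-empty $\tau$-type $\theta$ satisfies $|J(\theta)|\le|D(\theta)|/400$.
\end{enumerate}
We call $\sigma$ \emph{typical} if it satisfies (T1)--(T4).

\begin{lemma}
\label{lm:placement}
Let $f$ be a placement and $\theta$ its $\tau$-type.
\begin{enumerate}[(i)]
\item If $h\ge0$ is an integer and $f$ has no $h$-bad cut, then $\|f(i)-c(i)\|\le h$ for all $i$.
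\item If $\theta\ne\emptyset$, then $|D(\theta)|\ge|\theta|w/2$, and $\|f(i)-c(i)\|>\tau$ for all $i\in D(\theta)$.
\item If $f'$ also has $\tau$-type $\theta$, then $\|f(i)-f'(i)\|\le4$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that $f_d(x)\le a$ if and only if $x\le N_f(d,a)$.
Under the assumption of (i), $\lceil x/w\rceil\le a-h$ implies $f_d(x)\le a$, which in turn implies $\lceil x/w\rceil\le a+h$. This proves (i).

Let $(d,a,N)\in\theta$.
If $N<(a-\tau-1)w$, then the $w$ integers $x$ with $\lceil x/w\rceil=a-\tau$ belong to $[k]$ and satisfy $f_d(x)\ge\lceil x/w\rceil+\tau+1$.
If $N>(a+\tau+1)w$, then the $w$ integers $x$ with $\lceil x/w\rceil=a+\tau+1$ belong to $[k]$ and satisfy $f_d(x)\le\lceil x/w\rceil-\tau-1$.
In particular, different triples mark different numbers, and (ii) follows.

Finally, if $f_d(x)\le a<f'_d(x)$, then $N_{f'}(d,a)<x\le N_f(d,a)$.
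Hence $(d,a)$ does not appear in $\theta$, and so $(a-\tau-1)w<x\le(a+\tau+1)w$.
At most $2\tau+2\le 4$ values of $a$ satisfy this, which proves (iii).
\end{proof}

\begin{lemma}
\label{lm:typical}
A uniformly random permutation of order $k$ is typical with probability $1-O(k^{-1/5})$.
\end{lemma}

\begin{proof}
Consider a fixed forest on $[k]$ with a bounded number of edges and with a number $D_{ij}\ge1$ on each edge $ij$.
Revealing the values of $\sigma$ one at a time shows that $|\sigma(i)-\sigma(j)|\le D_{ij}$ holds on all edges with probability $O(\prod_{ij} (D_{ij}/k))$.
Note that $w^2/k=O(k^{-1/5})$.

Call a pair $\{i,j\}$ \emph{close} if $\|P_i-P_j\|\le12$.
The expected number of close pairs is $O(1)$, so there are at most $k^{1/5}$ of them with probability $1-O(k^{-1/5})$.
Next consider two configurations: a close pair with a third role near one of its elements,
and a close pair $\{i,j\}$ with a role $s$, $i<s<j$, and a fourth role near $s$.
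For each of them there are $O(kw)$ choices of the roles, and each choice has probability $O(w/k^2)$.
The same applies to $\sigma^{-1}$.
Hence, with probability $1-O(k^{-1/5})$, every close pair is a cluster and is split only by isolated roles.
No role then lies between the elements of a close pair $\{i,j\}$ in both coordinates, so the pair is split by exactly $|i-j|+|\sigma(i)-\sigma(j)|-2$ roles.
This gives (T1), and (T2) for close pairs.

If (T2) fails for another pair, then some $12$ consecutive positions or values contain $11$ roles that are not isolated.
By symmetry we consider positions, which gives $O(k)$ choices of the set $H$ of these $11$ roles.
The set $H$ is covered by a forest of $x$ near pairs, $6\le x\le 11$, each of which meets $H$.
There are $O(w^x)$ candidates for the forest, and each occurs with probability $O((w/k)^x)$.
The total probability is $O(k(w^2/k)^6)=O(k^{-1/5})$.

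Suppose that $I$ violates (T3). Then $I$ is mapped onto an interval, and is itself an interval, once some role $z\notin I$ is deleted from $\sigma$.
For fixed $z$ the remaining permutation is uniformly random, and so the probability that this happens with $4\le|I|\le k-3$ is at most
\[k\sum_{x=4}^{k-3}(k-x)^2\binom{k-1}{x}^{-1}=O(1/k).\]
The case $|I|=3$ is excluded because close pairs are clusters.
If $|I|=k-2$, then some point of $\sigma$ has both coordinates in $\{1,2,k-1,k\}$, which has probability $O(1/k)$.

It remains to verify (T4). Fix $\tau$, a non-empty $\tau$-type $\theta$ and a placement $f$ of this type.
Passing to $\sigma^{-1}$ if necessary, we may assume that $D=D(\theta)$ is defined using $d=1$, so that $D$ does not depend on $\sigma$.
By Lemma~\ref{lm:placement}, every $j\in J(\theta)$ has a \emph{witness} $i\in D\setminus\{j\}$ with $\|f(i)-c(j)\|\le5$.
Join each $j\in J(\theta)$ to one witness.
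The resulting graph has at most one cycle in each component, so it is $3$-colorable.
Hence, if $|J(\theta)|>|D|/400$ and $s=\lceil|D|/1200\rceil$, then there are a set $I\subseteq D$ with $|I|\le s$ and $s$ roles outside $I$ that have witnesses in $I$.
Fix $I$ and reveal $\sigma$ on $I$. The points of those $s$ roles must lie in a now known set of at most $121w^2s$ elements of $[k]^2$.
So $\theta$ violates (T4) with probability at most
\[2^{|D|}\binom{121w^2s}{s}(k-2s)^{-s}\le2^{|D|}\left(\frac{242ew^2}{k}\right)^s\le e^{-|D|}\le e^{-|\theta|w/2}.\]
The sum over all types is at most $2\sum_{r\ge1}k^{2r}e^{-rw/2}=O(1/k)$.
\end{proof}

\section{Approximate structure of maximizers}
\label{sec:approx}

From now on, $\sigma$ is typical and $\mu$ is a host.
The goal of this section is the following proposition.
Suppose that a set $A_K$ is given for each cluster $K$.
We call an embedding $X$ \emph{aligned} if $X_i\in A_K$ whenever $i\in K$, and \emph{stray} otherwise.

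\begin{proposition}
\label{prop:approx}
There are pairwise disjoint Borel sets $A_K$ with the following property.
If the points of at most four roles (possibly none) are prescribed arbitrarily, then their completions to stray embeddings have measure at most $\beta e^{-w/3}$.
\end{proposition}

A \emph{grid} $\Gamma$ consists of real numbers $\gamma_{d,1}\le\cdots\le\gamma_{d,m-1}$ for $d\in[2]$.
For a point $p=(p_1,p_2)$, let $\Gamma(p)\in[m]^2$ have $d$-th coordinate $1+|\{a:\gamma_{d,a}<p_d\}|$, and define
\[B_i^h(\Gamma)=\{p:\|\Gamma(p)-c(i)\|\le h\}.\]
The sets $B_i^2(\Gamma)$ and $B_j^2(\Gamma)$ of distinct roles are disjoint unless $i$ and $j$ are near.
An embedding $X$ \emph{$h$-fits} $\Gamma$ if $X_i\in B_i^h(\Gamma)$ for all $i$.
Every embedding defines a placement by $f(i)=\Gamma(X_i)$, so we may speak of its bad cuts and types.
Here $N_f(d,a)$ is the number of points of $X$ whose $d$-th coordinate is at most $\gamma_{d,a}$.

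Let $E$ be a set of cuts.
For each $(d,a)\in E$, replace $\gamma_{d,a}$ with the $aw$-th smallest $d$-th coordinate of a point of $X$, and then sort both sequences.
We denote the new grid by $\Gamma[E,X]$.
It depends on $X$ only through the points of a set $T(E)$ of at most $|E|$ roles.
Sorting preserves the inequalities $|N_f(d,a)-aw|\le hw$ if they hold for all $a$. So Lemma~\ref{lm:placement}(i) yields the following.
\begin{equation}
\mbox{If $E$ contains all $h$-bad cuts of $X$, then $X$ $h$-fits $\Gamma[E,X]$.}\label{eq:repair}
\end{equation}

We start with a signature bound, in which the isolated roles serve as the signature.

\begin{lemma}
\label{lm:signature}
Let $\Gamma$ be a grid, let $T\subseteq[k]$ contain all bonds, and prescribe the points of the roles in $T$.
Let $Y_i\subseteq B_i^2(\Gamma)$, $i\notin T$, be Borel sets.
Then there are pairwise disjoint sets $W_i\subseteq Y_i$ such that
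the completions to embeddings with $X_i\in Y_i$ for all $i\notin T$ have measure at most $\prod_{i\notin T}\mu(W_i)$.
\end{lemma}

\begin{proof}
We may assume that every $Y_i$ has positive measure.
For an isolated role $s\notin T$, set $W_s=Y_s$; this set is disjoint from all other sets $Y_i$.
Choose points $X_s\in Y_s$ for these roles so that the measure of the completions is at least its average.
For each remaining role $i\notin T$, let $W_i$ consist of the points $p\in Y_i$ such that $(p,X_s)$ is ordered as $(P_i,P_s)$ for every isolated role $s$.
These sets are pairwise disjoint by (T2), and the bound follows.
\end{proof}

We call $\Gamma$ a \emph{$(\tau,L)$-grid} if, for every $J\subseteq[k]$, the complement of $\bigcup_{j\notin J}B_j^\tau(\Gamma)$ has measure at most $7|J|+L$.
The next lemma constructs such grids, and the one after it shows that few embeddings deviate much from them.

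\begin{lemma}
\label{lm:grid}
Let $\tau\in\{0,1\}$ and $L\ge0$, and let $\Gamma$ be a grid and $E$ a set of cuts.
If the embeddings $X$ that $\tau$-fit $\Gamma[E,X]$ have measure at least $\beta e^{-L}$,
then there exists a $(\tau,L')$-grid with $L'=4L+O\left((|E|+k^{1/5})\log k\right)$.
\end{lemma}

\begin{proof}
Let $T$ be the union of $T(E)$ and all bonds, and let $L_1=L+|T|\log(2k)$.
By averaging, we can prescribe the points of the roles in $T$ so that their completions to the embeddings from the statement have measure at least $\beta e^{-L_1}$.
These points determine $\Gamma'=\Gamma[E,X]$.
Lemma~\ref{lm:signature} gives disjoint sets $W_i\subseteq B_i^\tau(\Gamma')$, $i\notin T$, with $\prod\mu(W_i)\ge\beta e^{-L_1}$.

Given $J\subseteq[k]$, let $y$ be the measure of the complement of $\bigcup_{i\notin J\cup T}W_i$.
We bound $\mu(W_i)$ by \eqref{eq:host} if $i\notin J$, and by the inequality $u\le2e^{u/4}$ if $i\in J$. Taking logarithms, we obtain
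\[\lambda(|\mu|-k)-L_1\le\lambda\left(|\mu|-y-k+|J|+|T|\right)+y/4+|J|\log2.\]
Since $1/2\le\lambda\le1$, we have $y\le7|J|+4L_1+4|T|$. So $\Gamma'$ is the required grid.
\end{proof}

\begin{lemma}
\label{lm:few}
Let $\tau\in\{0,1\}$, let $\Gamma$ be a $(\tau,L)$-grid, and prescribe the points of at most four roles.
Their completions to embeddings with at least $\max\{1,100L/w\}$ cuts that are $(\tau+1)$-bad have measure at most $\beta e^{-w/3}$.
\end{lemma}

\begin{proof}
Fix a $\tau$-type $\theta$ of size $r\ge\max\{1,100L/w\}$. Let $E$ be its set of cuts and $D=D(\theta)$.
Let $Y$ be the complement of $\bigcup_{j\notin J(\theta)}B_j^\tau(\Gamma)$.
By the definition of $J(\theta)$, every embedding $X$ of $\tau$-type $\theta$ has $X_i\in Y$ for all $i\in D$.
By (T4) and Lemma~\ref{lm:placement}(ii),
\[\mu(Y)\le\frac{7|D|}{400}+\frac{rw}{100}\le\frac{|D|}{25}.\]

Let $T$ consist of the prescribed roles, $T(E)$ and all bonds, and fix the points of the roles in $T$.
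They determine the grid $\Gamma[E,X]$, and $X$ $2$-fits it by \eqref{eq:repair}.
By Lemma~\ref{lm:signature}, the completions of $\tau$-type $\theta$ have measure at most $\prod_{i\notin T}\mu(W_i)$,
where the sets $W_i$ are disjoint and $W_i\subseteq Y$ for $i\in D$.
The factors with $i\notin D$ contribute at most $\beta e^{|D|+|T|}$ by \eqref{eq:host}.
The factors with $i\in D$ contribute at most $25^{|T|-|D|}e^{|D|}$, because $u\le e^{25u}/25$.
As $25>e^3$, the product is at most $\beta\,70^{|T|}e^{-|D|}\le\beta\,70^{|T|}e^{-rw/2}$.
Integrating over the points that we fixed and summing over all types, we get at most
\[\beta\sum_{r\ge1}k^{2r}(140k)^{r+2k^{1/5}+4}e^{-rw/2}\le\beta e^{-w/3}.\qedhere\]
\end{proof}

We are now ready to prove Proposition~\ref{prop:approx}.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Apply Lemma~\ref{lm:grid} with $\tau=L=0$, any grid and the set of all cuts; this is possible by \eqref{eq:repair} and $\emb(\mu)\ge\beta$.
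We obtain a $(0,L_0)$-grid $\Gamma_0$ with $L_0=O(k^{3/5}\log k)$.

Let $r=\max\{1,100L_0/w\}=O(k^{1/5}\log k)$.
By Lemma~\ref{lm:few}, the embeddings with fewer than $r$ cuts that are $1$-bad in $\Gamma_0$ have measure at least $\beta/2$.
Hence there is a set $E$ of fewer than $r$ cuts such that the embeddings whose set of $1$-bad cuts is $E$ have measure at least $\beta k^{-r}/2$.
A second application of \eqref{eq:repair} and Lemma~\ref{lm:grid} yields a $(1,L_1)$-grid $\Gamma_1$ with $L_1=O(k^{1/5}\log^2k)$, so $L_1\le w/100$.

Set $A_K=\bigcup_{i\in K}B_i^2(\Gamma_1)$. These sets are pairwise disjoint.
Every stray embedding has a $2$-bad cut in $\Gamma_1$ by Lemma~\ref{lm:placement}(i), and so Lemma~\ref{lm:few} completes the proof.
\end{proof}

\section{Maximizers in the limit}
\label{sec:exact}

In this section, we prove Theorem~\ref{thm:main}.
We begin with two lemmas that hold for every host and are used again in Section~\ref{sec:finite}.
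We write $x\lesssim y$ if $x\le k^Cy$ for an absolute constant $C$.
Fix the sets from Proposition~\ref{prop:approx}, and write $A_i$ for the set of the cluster containing $i$.
Integrating the bound in the proposition gives the following for every set $\mathcal B$ of $j$-tuples of points, $j\le4$.
\begin{equation}
\mu^k\left(\mbox{stray embeddings containing a tuple of $\mathcal B$}\right)\le k^4e^{-w/3}\beta\,\mu^j(\mathcal B).\label{eq:stray}
\end{equation}

Let $S$ be the set of isolated roles.
The aligned embeddings have positive measure, so $\mu(A_s)>0$ for all $s\in S$.
A random point of a set is always drawn from the normalized restriction of $\mu$.
Let $Z=(Z_s)_{s\in S}$ consist of independent random points $Z_s\in A_s$.
For $q\in A_s$, let $Z^q$ be obtained from $Z$ by replacing $Z_s$ with $q$.
If $q$ is an independent random point of $A_s$, then $Z^q$ has the same distribution as $Z$.

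We use $Z$ to define a \emph{part} $V_i=V_i(Z)$ for each node $i$.
For $s\in S$, set $V_s=A_s$.
For a node $i\notin S$, let $V_i$ consist of the points $p\in A_i$ such that $(p,Z_s)$ is ordered as $(P_i,P_s)$ for all $s\in S$.
The parts are pairwise disjoint by (T2).
Let $V_0$ be the set of points in no part, and let $v_i=\mu(V_i)$.

A pair $(p,q)\in V_i\times V_j$ from distinct parts is \emph{wrong} if it is not ordered as $(P_i,P_j)$.
Two points $p,q$ in the part of a double node $i$ form a wrong pair if neither $(p,q)$ nor $(q,p)$ is ordered as $(P_i,P_{i+1})$.
A pair $(p,q)$ is \emph{soft} if $q\in A_s$ for some $s\in S$ and $p\in V_i(Z)\cap V_j(Z^q)$ for distinct nodes $i$ and $j$.
In this case no isolated role other than $s$ splits $\{i,j\}$, so $\{i,j\}$ is a knight pair with pivot $s$ by (T2).
A soft pair is ordered as $(P_j,P_s)$, and so it is wrong. We always write it with the point of $A_s$ second.
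All other wrong pairs are \emph{hard}.

Add to $Z$ one random point from the part of each single node outside $S$ and two from the part of each double node, all independently.
Let $\rho(Z)$ be the probability that the resulting points, including those of $Z$, contain no wrong pair; set $\rho(Z)=0$ if some part is null.
Define
\[F(Z)=\prod_{i\ \mathrm{single}}v_i\prod_{i\ \mathrm{double}}\frac{v_i^2}{2}.\]
Conditioning on the points of the isolated roles shows that the aligned embeddings have measure $\EE[\rho F]$.

\begin{lemma}
\label{lm:hard}
Suppose that $G>0$ satisfies $F(Z)\le Ge^{-v_0(Z)/2}$ for every $Z$, and define $\eta\ge0$ by $\EE[\rho F]=(1-\eta)G$.
Then $1-F/G$, $v_0$ and the measure of the hard pairs all have expectation $\lesssim\eta$.
\end{lemma}

\begin{proof}
Both $\rho$ and $F/G$ lie in $[0,1]$, so $\EE[1-\rho]\le\eta$ and $\EE[1-F/G]\le\eta$.
Since $v_0\le2k$, we also have $v_0\lesssim1-e^{-v_0/2}\le1-F/G$.

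The wrong pairs with no point in $\bigcup_{s\in S}A_s$ have measure $\lesssim1-\rho(Z)$.
For $s,s'\in S$, the wrong pairs in $A_s\times A_{s'}$ have measure $\lesssim\EE[1-\rho]$, because $\rho(Z)=0$ whenever $(Z_s,Z_{s'})$ is wrong.
Finally, let $(p,q)\in V_i\times A_s$ be hard, where $i\notin S$ and $s\in S$.
Then $p\notin V_i(Z^q)$, and since the pair is not soft, $p\in V_0(Z^q)$.
The expected measure of such pairs is at most $\sum_{s\in S}\mu(A_s)\,\EE[v_0]\lesssim\eta$.
\end{proof}

\begin{lemma}
\label{lm:classify}
For every $Z$, every stray embedding $X$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $X$ contains a point of $V_0$, a hard pair, or two soft pairs $(p,q)$ and $(p',q')$ with $p\ne p'$.
\item $X$ lies in the part of one single node.
\item $X$ has $k-1$ points in $V_s$ for some $s\in S$, and its remaining point $p$ forms soft pairs $(p,q)$ with at least two of them.
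\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails. Then there is a role $z$ such that every wrong pair in $X$ is a soft pair $(X_z,q)$.
Let $\varphi(l)$ be the node whose part contains $X_l$, and let $I_i=\varphi^{-1}(i)\setminus\{z\}$.
No role other than $z$ splits $I_i$. By (T3), either $|I_i|\le2$ or $|I_i|=k-1$.

Assume first that $|I_i|\le2$ for all $i$.
By (T2), each $I_i$ of size two is a bond or a knight pair.
So by (T1), $\varphi$ takes at least $x-k^{1/5}-1$ values on any $x$ roles.
If $l<l'$, then $\varphi(l)\le\varphi(l')+2$: the pair $(X_l,X_{l'})$ lies in one part, or is ordered as $(P_{\varphi(l)},P_{\varphi(l')})$,
or is ordered in this way after one of the two nodes is replaced with the other element of its knight pair.
Counting the values of $\varphi$ on $\{1,\ldots,l\}$ and on $\{l,\ldots,k\}$ now gives $|\varphi(l)-l|\le k^{1/5}+3$.
The same argument applies to the second coordinate.
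Hence $l$ and $\varphi(l)$ are in the same cluster for every $l$, and $X$ is aligned, a contradiction.

So $|I_i|=k-1$ for some $i$.
By (T3), no $k-1$ points of $\sigma$ form a monotone sequence, and so $i$ is single.
If $\varphi(z)=i$, then (b) holds.
Otherwise, we use that $z$ splits $[k]\setminus\{z,z'\}$ for every $z'\ne z$, again by (T3).
This forces $X_z$ to be in at least two wrong pairs, and (c) holds.
\end{proof}

The soft pairs can have measure of order $\sqrt\eta$, so the embeddings in (c) cannot be charged to the loss $\eta$ directly.
Instead, we count the point $p$, or a fraction of it, as a member of $V_s$, and we show that its own part can do without it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lm:typical}, it suffices to consider a typical $\sigma$.
Let $\Pi$ be a $\sigma$-optimal permuton and $\mu=k\Pi$, so that $\beta=1$ and $\emb(\mu)=\kappa k^k$.
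Let $b$ be the average of $\mu(A_i)$ over the double nodes (or $b=2$ if $t=0$), define $a$ by $(k-2t)a+tb=k$, and set $G=G(a,b)$.
Since bonds are clusters, the parts of the single nodes have total mass at most $(k-2t)a$, and those of the double nodes at most $tb$.
Hence $F\le G$ by the AM--GM inequality. Define $\eta$ by $\EE[\rho F]=(1-\eta)G$. Our aim is to show that $\eta=0$.

Let $\psi(u)=u-1-\log u\ge0$. Since $\emb(\mu)\ge G(1,2)=2^t$ by \eqref{eq:lower}, Proposition~\ref{prop:approx} gives
\[2^t-e^{-w/3}\le(1-\eta)G\quad\mbox{and}\quad G=2^t\exp\left(-(k-2t)\psi(a)-2t\psi(b/2)\right).\]
Consequently $G\ge1/2$ and $\eta\le e^{-w/3}$, and both $|a-1|$ and $|b-2|$ are $O(e^{-w/6})$.

Set $u_i=v_i/a$ and $\omega_i=1$ for single nodes, and $u_i=v_i/b$ and $\omega_i=2$ for double nodes.
Then $\sum\omega_i=k$ and $\sum\omega_iu_i\le k-v_0\min\{1/a,2/b\}\le k-v_0/2$. It follows that
\[F/G=\prod u_i^{\omega_i}\le\exp\left(-v_0/2-\sum\psi(u_i)\right).\]
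So Lemma~\ref{lm:hard} applies. Moreover, $(u-1)^2\lesssim1-e^{-\psi(u)}$ for $0\le u\le2k$, and hence
\begin{equation}
\EE\left[(u_i-1)^2\right]\lesssim\eta\quad\mbox{for every node $i$.}\label{eq:masses}
\end{equation}

Let $\deg(q)$ be the measure of the set of points $p$ such that $(p,q)$ is soft.

\begin{claim}
\label{cl:deg}
$\EE\int\deg(q)^2\,d\mu(q)\lesssim\eta$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:deg}]
Let $\{i,j\}$ be a knight pair with pivot $s$ and let $q\in A_s$.
Consider the coordinate in which $P_s$ lies between $P_i$ and $P_j$.
A point of $V_i(Z)\cap V_j(Z^q)$ and a point of $V_j(Z)\cap V_i(Z^q)$ would force opposite orders of $q$ and $Z_s$ in this coordinate.
So if the first set is non-empty, then the second is empty, and $V_i(Z^q)\subseteq V_i(Z)\cup V_0(Z)$ because $\{i,j\}$ is a cluster.
In all cases, therefore,
\[\mu\left(V_i(Z)\cap V_j(Z^q)\right)\le|v_i(Z)-v_i(Z^q)|+v_0(Z).\]
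For a random $q\in A_s$, the square of the right side has expectation $\lesssim\eta$ by \eqref{eq:masses} and Lemma~\ref{lm:hard}.
The claim follows, since $\deg(q)$ is a sum of at most $k$ such terms.
\end{proof}

Call a triple $(p,p',q)$ \emph{awkward} if $(p,q)$ is soft, say with $p\in V_i(Z)\cap V_j(Z^q)$,
the point $p'$ lies in $V_i(Z)$, and $(p',p)$ is not ordered as $(P_i,P_j)$.

\begin{claim}
\label{cl:awkward}
The awkward triples have expected measure $\lesssim\eta$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:awkward}]
The triples in which $(p',q)$ is hard or soft are covered by Lemma~\ref{lm:hard} and Claim~\ref{cl:deg}, respectively.
In every other awkward triple we have $p'\in V_i(Z^q)$.
Then $(p',p)$ is a hard pair with respect to $Z^q$, and we apply Lemma~\ref{lm:hard} to $Z^q$.
\end{proof}

By considering their sum, we can fix $Z$ so that all of the following are $\lesssim\eta$:
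the mass $v_0$, the numbers $(u_i-1)^2$, the integral $\int\deg(q)^2\,d\mu(q)$, and the measures of the hard pairs and of the awkward triples.
By the Cauchy--Schwarz inequality, the soft pairs have measure $\lesssim\sqrt\eta$.
Two soft pairs as in Lemma~\ref{lm:classify}(a) either share $q$ or are disjoint, and in both cases such configurations have measure $\lesssim\eta$.
By \eqref{eq:stray}, the stray embeddings satisfying (a) have measure at most $o(1)\eta$.

We now define the transfer of mass. Let
\[\xi(p)=\min\left\{1,\;k^4\mu\{q:(p,q)\mbox{ is soft}\}\right\}\quad\mbox{and}\quad x_i=\int_{V_i}\xi\,d\mu.\]
Then $x_i\lesssim\sqrt\eta$, and $x_i=0$ unless $i$ belongs to a knight pair; this pair is unique by (T1).
For a single node $i\notin S$, set $v'_i=v_i-x_i$.
For $s\in S$, let $v'_s$ be $v_s$ plus the sum of $x_i$ over all roles $i$ in knight pairs with pivot $s$.

\begin{claim}
\label{cl:donor}
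For a single node $i\notin S$, the embeddings in $V_i$ have measure at most $\kappa(v'_i)^k+e^{-w/4}\eta$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:donor}]
We may assume that $i$ belongs to a knight pair $\{i,j\}$, since otherwise \eqref{eq:kappa} applies directly.
Integrate the inequality $1\le\prod_l(1-\xi(X_l))+\sum_l\xi(X_l)$ over the embeddings $X$ in $V_i$.
The product contributes at most $\kappa(v'_i)^k$, by \eqref{eq:kappa} applied to the measure $(1-\xi)\mu$ on $V_i$.
The sum contributes at most $k^5$ times the measure of the pairs $(X,q)$ such that $(p,q)$ is soft for some point $p$ of $X$.
By (T3), the other points of $X$ do not all lie in one quadrant with respect to $p$.
So $X$ contains a point $p'$ such that $(p,p',q)$ is awkward.
As $X$ is stray, we can apply \eqref{eq:stray} for each $q$ and integrate over $q$.
This shows that the contribution of the sum is $\lesssim e^{-w/3}\eta$.
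\end{proof}

\begin{claim}
\label{cl:pivot}
For $s\in S$, the embeddings that lie in $V_s$ or satisfy Lemma~\ref{lm:classify}(c) with this $s$ have measure at most $\kappa(v'_s)^k$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:pivot}]
Let $U$ be the union of the parts of the roles in knight pairs with pivot $s$.
Set $U_1=\{p\in U:\xi(p)=1\}$ and $x=\int_{U\setminus U_1}\xi\,d\mu$, so that $v'_s=v_s+\mu(U_1)+x$.
The embeddings in $V_s\cup U_1$ have measure at most $\kappa(v_s+\mu(U_1))^k$.

Each of the remaining embeddings contains a triple $(p,q,q')$ such that $p\in U\setminus U_1$ and both $(p,q)$ and $(p,q')$ are soft.
These triples have measure $\int_{U\setminus U_1}k^{-8}\xi^2\,d\mu\le k^{-8}x$.
Fix such a triple and one of the at most $k^3$ choices of its roles, and let $y$ be the measure of its completions by points of $V_s$.
Add an atom of mass $v_s/k$ at each of $p$, $q$ and $q'$ to the restriction of $\mu$ to $V_s$.
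Then \eqref{eq:kappa} gives $y(v_s/k)^3\le\kappa v_s^k(1+3/k)^k\le e^3\kappa v_s^k$.
Since $v_s\ge1/2$, the remaining embeddings have measure at most
\[e^3k^{-2}\kappa v_s^{k-3}x\le\kappa kv_s^{k-1}x\le\kappa(v'_s)^k-\kappa(v_s+\mu(U_1))^k.\qedhere\]
\end{proof}

The transfer preserves the total mass, so the sum of $v'_i$ over the single nodes is at most $(k-2t)a$.
Also $(v'_i-a)^2\lesssim\eta$, and in particular $a$ and all $v'_i$ are at most $1+1/k$.
Taylor's theorem gives
\[\sum_{i\ \mathrm{single}}(v'_i)^k\le(k-2t)a^k+2k^2\sum_{i\ \mathrm{single}}(v'_i-a)^2.\]
We combine this with Lemma~\ref{lm:classify}, Claims~\ref{cl:donor} and~\ref{cl:pivot} and the trivial bound $\kappa\le1/k!$, and obtain
\[\kappa k^k=\emb(\mu)\le(1-\eta)G+(k-2t)\kappa a^k+o(1)\eta.\]
Since $G\ge1/2$, comparison with \eqref{eq:lower} shows that $\eta=0$ and that \eqref{eq:lower} is an equality for this $a$ and $b$.

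It follows that $V_0$ and the set of wrong pairs are null, and that $u_i=1$ for every node.
Since the marginals of $\Pi$ are uniform, the parts occupy squares of sides $a/k$ and $b/k$ arranged as the nodes, and the part of each double node is the appropriate diagonal.
Almost every stray embedding lies in the part of a single node.
Equality in \eqref{eq:lower} therefore forces each of these parts to be a scaled $\sigma$-optimal permuton.
Thus $\Pi$ is an $(a,b)$-blow-up.

By \eqref{eq:lower}, the pair $(a,b)$ maximizes $G(a,b)/(k^k-(k-2t)a^k)$, and the maximum is $\kappa$.
If $t=0$, then $a/k=1/k=\alpha$.
If $t\ge1$, set $k'=k-2t$ and $x=a/k$.
The ratio is a constant multiple of $x^{k'}(1-k'x)^{2t}/(1-k'x^k)$.
This function vanishes at both ends of $[0,1/k']$, and its logarithmic derivative is
\[\frac{k'\,(2tx^k-kx+1)}{x(1-k'x)(1-k'x^k)}.\]
The numerator is decreasing on this interval, so again $a/k=\alpha$.
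The equation $2t\alpha^k=k\alpha-1$ gives $1-(k-2t)\alpha^k=k\alpha(1-\alpha^{k-1})$ and, for $t\ge1$, $b/k=2\alpha(1-\alpha^{k-1})$. Hence
\[\kappa=\frac{\alpha^{k-2t}\left(2\alpha^2(1-\alpha^{k-1})^2\right)^t}{k\alpha(1-\alpha^{k-1})}=\frac{2^t}{k}\,\alpha^{k-1}\left(1-\alpha^{k-1}\right)^{2t-1},\]
which is the claimed formula.

Finally, let $\Delta$ be the supremum of $|\Pi(R)-\Pi'(R)|$ over all $\sigma$-optimal permutons $\Pi,\Pi'$ and all rectangles $R=[0,x]\times[0,y]$.
Both permutons are $(a,b)$-blow-ups with the same $a$ and $b$, and the boundary of $R$ cuts at most two of their squares.
Hence $\Delta\le2\alpha\Delta$. So $\Delta=0$, and the $\sigma$-optimal permuton is unique.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
For a typical $\sigma$ we have $\alpha\le2/k$ and $k\alpha=1+2t\alpha^k$. So $\delta(\sigma)=(1+o(1))2^tk!/k^k$, and $\delta(\sigma)=k!/(k^k-k)$ if and only if $t=0$.
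By (T3), a typical permutation is simple if and only if $t=0$.
The corollary now follows from \eqref{eq:PG}, Lemma~\ref{lm:typical} and the Poisson limit for $t$.
\end{proof}

\section{Maximizers of finite order}
\label{sec:finite}

This section contains the proof of Theorem~\ref{thm:finite}.
We write $g=g_\sigma$.
For $n\ge k$, let $\ell=\lfloor n/k\rfloor$, let $n_1,\ldots,n_k$ be the orders of the blocks of a balanced inflation of order $n$, and let $Q=n_1\cdots n_k$.
We first bound what unequal blocks can gain.

\begin{lemma}
\label{lm:balance}
If $y_1,\ldots,y_k$ are positive integers with sum at most $n$ and product at least $Q/2$, then
\[\sum_{i=1}^kg(y_i)-\sum_{i=1}^kg(n_i)\le2^{-k}\left(Q-y_1\cdots y_k\right).\]
\end{lemma}

\begin{proof}
Since $g$ is non-decreasing, we may assume that the sum is $n$.
We repeatedly replace two entries $x$ and $y$ such that $x\ge y+2$ with $x-1$ and $y+1$, until the entries are $n_1,\ldots,n_k$ in some order.
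It suffices to show that in each step the sum of the values of $g$ drops by at most $2^{-k}$ times the increase of the product.

By \eqref{eq:host}, if an entry equals $u\ell$ with $u\ge1$, then the product is at most $Que^{-(u-1)/2}$.
As the product never falls below $Q/2$, all entries are at most $7\ell$.
So the step increases the product by at least $(x-y-1)Q/(2xy)\ge(x-y-1)\ell^{k-2}/98$.

If $x<k$, the sum does not drop. Otherwise, let $d=g(x)/\binom xk\le1$, and note that $g(y)\ge d\binom yk$.
Deleting a point that lies in the fewest occurrences shows that $g(x)-g(x-1)\le kg(x)/x=d\binom{x-1}{k-1}$.
Doubling a point that lies in the most occurrences shows that $g(y+1)-g(y)\ge kg(y)/y\ge d\binom{y-1}{k-1}$.
Hence the sum drops by at most
\[(x-y)\binom{x-2}{k-2}\le2(x-y-1)\frac{(7\ell)^{k-2}}{(k-2)!},\]
which is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
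Let $\sigma$ be typical, and suppose first that its breadth is at least four.
Then $\sigma$ has no bonds and no knight pairs, and so there are no soft pairs.
Let $\pi$ be a $\sigma$-optimal permutation of order $n\ge k$, viewed as a host with $\beta=Q/\ell^k$.
By \eqref{eq:host}, we have $F\le\beta e^{-\lambda v_0}$, so Lemma~\ref{lm:hard} applies with $G=\beta$.
Proposition~\ref{prop:approx} gives $\eta\le e^{-w/3}$.
Fix $Z$ such that $1-F/\beta$, $v_0$ and the measure of the wrong pairs are all $\lesssim\eta$, and let $y_i$ be the number of points of $\pi$ in $V_i$.
Then $Q-y_1\cdots y_k\lesssim\eta Q$.
Lemma~\ref{lm:classify} and \eqref{eq:stray}, followed by Lemma~\ref{lm:balance}, yield
\[g(n)\le(1-\eta)Q+o(1)\eta Q+\sum_{i=1}^kg(y_i)\le Q+\sum_{i=1}^kg(n_i)-(1-o(1))\eta Q.\]
So $\eta=0$ and \eqref{eq:rec} is an equality.
Hence $\pi$ has no point in $V_0$ and no wrong pair, and $y_1\cdots y_k=Q$. This means that $\pi$ is a balanced inflation of $\sigma$.
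Its number of occurrences of $\sigma$ is $Q$ plus the number of occurrences inside the blocks, so the blocks are $\sigma$-optimal.
Conversely, every such inflation attains the right side of \eqref{eq:rec}.

If the breadth of $\sigma$ is two, then extending a bond to a monotone triple gives $g(k+1)\ge3$, while the right side of \eqref{eq:rec} is $2$.

Suppose finally that the breadth is three and that \eqref{eq:rec} is an equality for $n=k+1$, i.e., $g(k+1)=2$.
For $n=k^2+2$, the right side of \eqref{eq:rec} is then $k^{k-2}(k+1)^2+k+2$.
Using the symmetries of the square, we may assume that $\sigma(i+2)=\sigma(i)+1$ and $\sigma(i+1)<\sigma(i)$ for some $i$.
Let $\sigma'$ be obtained from $\sigma$ by doubling a point other than the highest one.
Inflate $\sigma$ using $\sigma'$ as the block of $i+1$ and $\sigma$ as every other block.
Then insert a point $p$ that lies immediately to the right of the highest point of the block $\sigma'$, and vertically between the blocks of $i$ and $i+2$.

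Whichever point of the block $\sigma'$ plays the role $i+1$, the point $p$ can play one of the roles $i$ and $i+2$.
Together with the transversals of the blocks, this gives $k^{k-2}(k+1)^2$ occurrences.
The block $\sigma'$ together with $p$ contains four more, and the other blocks contain $k-1$ in total.
Hence $g(k^2+2)\ge k^{k-2}(k+1)^2+k+3$, and \eqref{eq:rec} is strict.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Our results apply to every long permutation satisfying (T1)--(T4).
Layered permutations violate (T3), so the problems of Kabela et al.~\cite{KabKNP21} about them are not settled here.
We close with three questions.

The proofs need $k$ to be very large, and some lower bound on $k$ is necessary:
no permutation of order three or four attains \eqref{eq:PG}, see~\cite{SliS18}.

\begin{problem}
For which $k$ is there a permutation of order $k$ with packing density $k!/(k^k-k)$?
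\end{problem}

We verified (T4) only by a probabilistic argument. For graphs, explicit examples were found in~\cite{KieW26}.

\begin{problem}
Find an explicit infinite family of permutations that attain \eqref{eq:PG}.
\end{problem}

For a typical pattern of breadth at most three, we know the limit of the maximizers but not their exact form.
The construction at the end of Section~\ref{sec:finite} shows that they can profit from points placed between the blocks.

\begin{problem}
Determine $g_\sigma(n)$ for all $n$ when $\sigma$ is typical and has breadth two or three.
\end{problem}

\end{document}
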